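\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{lemme}{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}{Remark}

\newcommand*{\jacob}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setF}{\mathbb{F}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\setT}{\mathbb{T}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

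\title[A Linnik theorem for signs in half-integral weight]{A Linnik theorem for the signs of Fourier coefficients of half-integral weight modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a cusp form of half-integral weight and level $4N$, with real Fourier coefficients $a(n)$, which is not a combination of unary theta series. We prove that for every $q$ prime to $2N$, the coefficients take both signs at integers $n\ll q^{2+\epsilon}$ in every invertible class modulo $q$. For a prime modulus $p$ the bound is $p^2(\log p)^C$ and all classes are covered. The main step is to find a non-zero coefficient of index $O(q^\epsilon)$ in every square class modulo $q$. It uses Galois representations modulo $2$ and the recently proved zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

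Let $\ell$ and $N$ be positive integers, let $\chi$ be a real character modulo $4N$ and let
$$f(z)=\sum_{n\ge1}a(n)n^{\frac{\ell-1/2}{2}}e(nz)$$
be a cusp form in $S_{\ell+1/2}(4N,\chi)$ with real coefficients. How far must one go along a given class modulo $q$ to meet both a positive and a negative $a(n)$? This is the analogue for $f$ of Linnik's problem on the least prime in a progression. We show that $q^{2+\epsilon}$ is far enough.

\subsection{Earlier work on signs}

Waldspurger's formula \cite{Wald} gives the absolute values of the coefficients of an eigenform but not their signs, which Bruinier and Kohnen \cite{BK} expect to be equidistributed. Lester and Radziwi\l\l\ \cite{LR} found $x^{1-\epsilon}$ sign changes up to $x$ for eigenforms, and a positive proportion under the Generalized Riemann Hypothesis. The unconditional bound was extended to forms which are not eigenforms by J\"a\"asaari, Lester and Saha \cite{JLS}, and to all levels by Das and Sarkar \cite{DS}.

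Much less is known in progressions. Jiang, Lau, L\"u, Royer and Wu \cite{JLLRW} treated eigenforms along certain progressions of fixed modulus. Growing moduli were considered by Darreye \cite{Dar}, who introduced
$$\T^\pm_{a,q}(x;\alpha)=\big|\big\{n\le x \;\big|\; n=a\:[q] \text{ and } \pm a(n)>n^{-\alpha}\big\}\big|.$$
For $N$ odd and squarefree, $\chi$ trivial, $3/14<\alpha\le1/4$ and primes $p$ with $x^{1-2\alpha+\epsilon}\ll p\ll x^{4/7-\epsilon}$, he proved that $\T^\pm_{a,p}(x;\alpha)\ge1$ for a positive proportion of the classes $a\:[p]$. The proof takes moments over $a$, so it says nothing about a class chosen in advance. We are not aware of an earlier result on signs which holds in every class with a modulus growing like a power of $x$. For comparison, the valence formula applied to the part of $f$ supported on a class only bounds its first non-zero coefficient, if there is one, by $O(q^3)$.

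\subsection{Principal results}

We call $f$ \emph{generic} if it is not a linear combination of unary theta series. For $\ell\ge2$ this just means $f\ne0$. No Hecke eigenvalue condition is imposed and $N$ is arbitrary. Throughout, we write
$$\calL=\calL(q)=2^{\omega(q)}\log(9q),$$
so that $2\le\calL\ll_\epsilon q^\epsilon$, and $\calL\ll\log q$ if $q$ is prime.

\begin{theo}\label{theo-main}
Let $f\in S_{\ell+1/2}(4N,\chi)$ be generic, with real coefficients. There is a constant $C=C(f)$ with the following property. Let $q\ge1$ be prime to $2N$, let $a$ be a class modulo $q$, and assume that $a$ is invertible or that $q$ is squarefree. Put $\Delta=q\calL^C$. Then for every $y\ge\Delta$ and both choices of sign,
\begin{equation}\label{mass}
\sum_{\substack{n=a\:[q]\\ y<\sqrt n<y+\Delta}}\frac{\max(\pm a(n),0)}{n^{1/4}}\ge q^{-1/\log\log 9q}.
\end{equation}
In particular, the class contains integers $n_+,n_-\le4q^2\calL^{2C}$ with $a(n_+)>0>a(n_-)$.
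\end{theo}

For a prime modulus the bound is $p^2(\log p)^{O(1)}$, which has the same shape as the bound for the least prime under the Generalized Riemann Hypothesis. For the counting functions of \cite{Dar} we obtain the following.

\begin{cor}\label{cor-count}
Let $f$, $q$ and $a$ be as in Theorem \ref{theo-main}, let $\epsilon>0$, and suppose that $x\ge x_0(f,\epsilon)$ and $q\le x^{1/2-\epsilon}$. Then the $a(n)$ with $n=a\:[q]$ and $n\le x$ change sign at least $x^{1/2-\epsilon}/q$ times, and
$$\T^\pm_{a,q}(x;1/4+\epsilon)\ge x^{1/2-\epsilon}/q.$$
If $a(n)\ll n^{\vartheta+o(1)}$ for some fixed $\vartheta$, the last bound may be replaced by $x^{3/4-\vartheta-\epsilon}/q$.
\end{cor}

For the forms considered in \cite{Dar} one can take $\vartheta=3/14$, by \cite[Proposition 4]{Dar}, which gives $x^{15/28-\epsilon}/q$.

\begin{rmq}
Some hypothesis on $f$ is needed, since a theta series $\sum\psi(m)m\,e(m^2z)$ vanishes on all non-residue classes modulo $p$. On the class of $((p-1)/2)^2$ its first term has index about $p^2/4$ at the earliest. For generic $f$ the true exponent in Theorem \ref{theo-main} is presumably $1$, but our method stops at $2$. It does not make $n_\pm$ squarefree, and it does not give equidistribution of the signs. For bounded $q$ our counts are smaller than the $x^{1-\epsilon}$ known for $q=1$. The point of Corollary \ref{cor-count} is its uniformity.
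\end{rmq}

The difficulty in Theorem \ref{theo-main} comes from the half-integral weight. The Vorono\u\i\ formula for a class $a\:[q]$ involves Sali\'e sums, which vanish unless $a$ times the dual index is a square modulo $q$. We therefore need a non-zero coefficient of very small index in a prescribed square class. The next theorem provides it.

\begin{theo}\label{theo-square}
Let $f\in S_{\ell+1/2}(4N,\chi)$ be generic. There are a constant $C=C(f)$ and an integer $d=d(f)\ge1$, all of whose prime factors divide $2N$, with the following property. For every $q$ prime to $2N$ and every choice of signs $(v_p)_{p\mid q}$, there is a squarefree $t\le\calL^C$, prime to $2Nq$, such that
$$\jacob{t}{p}=v_p\ \text{ for all } p\mid q\qquad\text{and}\qquad |a(dt)|\ge\calL^{-C}.$$
\end{theo}

\begin{cor}\label{cor-twist}
Let $F$ be a newform of weight $2\ell$ on $\Gamma_0(N)$, with $N$ odd and squarefree. For every $q$ prime to $2N$ and all signs $(v_p)_{p\mid q}$, there is a fundamental discriminant $D$ with $|D|\le\calL^{C(F)}\ll_{F,\epsilon}q^\epsilon$ such that $\jacob Dp=v_p$ for all $p\mid q$ and $L(1/2,F\times\chi_D)\ne0$.
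\end{cor}

Bounds for a first non-vanishing twist which come from the first moment of central values, as in the work of Hoffstein and Kontorovich \cite{HK}, are fixed powers of the conductor. Theorem \ref{theo-square} implies Vinogradov's conjecture on the least quadratic non-residue, so its proof needs an input of that strength. We use the following recent theorem, which comes with a Lean formalization.

\begin{theo}[{\cite[Theorem 1.1]{OAI}}]\label{theo-QRH}
No Dirichlet $L$-function has a zero in the half-plane ${\rm Re}\,s>7/8$.
\end{theo}

Extensions to Hecke $L$-functions over number fields have appeared in preprint form \cite{Liu}. We do not use them, and all our other tools are established results.

\subsection{Structure of the paper}

In Section \ref{Modular} we show that, after a suitable scaling, the parities of the coefficients of a form are governed by Frobenius elements in a fixed number field $K$. The idea of using $\theta\equiv1$ modulo $2$ together with Chebotarev's theorem is due to Ono and Skinner \cite{OS}. We add to it the trace identity of two-dimensional pseudo-representations, in the spirit of Bella\"iche \cite{Bel}.

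Theorem \ref{theo-square} is proved in Section \ref{Square}. The field $K$ need not be abelian, so Theorem \ref{theo-QRH} does not by itself prevent a Legendre symbol from imitating a function of the Frobenius class on all small primes. We get around this with an algebraic statement (Proposition \ref{prop-span}) which only requires independence from the quadratic subfields of $K$, at the cost of using products of several primes.

Theorem \ref{theo-main} is proved in Section \ref{Proof}. A smooth sum of $a(n)$ over the class is extremely small, while the same sum with a well chosen oscillating factor picks out one dual coefficient and is not small. Isolating one term of a Vorono\u\i\ series in this way is a classical device, see \cite{HBT} and \cite{JLLRW}.

\subsection{Notations}

We put $k=\ell+1/2$ and $e(x)=e^{2i\pi x}$, and $\omega(q)$ is the number of prime factors of $q$. Congruences are written $n=a\:[q]$, a bar on an integer denotes a modular inverse, and ${\sum}^\times$ runs over invertible classes. For odd $u$, we set $\epsilon_u=1$ or $i$ according as $u=1$ or $3\:[4]$. The set of non-square positive integers prime to $2N$ is denoted by $\calN$. For a group $H$, we write $H^2$ for the subgroup generated by the squares. Implied constants may depend on $f$ but never on $q$, $a$ or $y$.

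\section{Modular forms of half-integral weight}\label{Modular}

\subsection{General setting}

We follow the conventions of \cite{Shi}. Thus $f\in S_k(4N,\chi)$ satisfies
\begin{equation}\label{modularity}
f\left(\frac{\alpha z+\beta}{cz+\delta}\right)=\chi(\delta)\jacob{c}{\delta}\epsilon_\delta^{-2k}(cz+\delta)^kf(z)
\quad\text{for }\begin{pmatrix}\alpha&\beta\\c&\delta\end{pmatrix}\in\Gamma_0(4N),
\end{equation}
and its Fricke transform $f_0(z)=(2\sqrt Nz/i)^{-k}f(-1/4Nz)$ is again a cusp form of level $4N$. The normalized coefficients of both forms are $O(n^{1/2})$.

By a theorem of Vign\'eras \cite{Vig}, a form whose coefficients are supported on finitely many classes of $\setQ^\times/\setQ^{\times2}$ is a combination of unary theta series. So for generic $f$ we can fix $d$ and $n_0$ such that
\begin{equation}\label{n0}
a(dn_0)\ne0,\qquad n_0\in\calN,\qquad p\mid d\Rightarrow p\mid2N.
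\end{equation}

Let $\theta(z)=\sum_{n\in\setZ}e(n^2z)$. The next lemma is well known.

\begin{lemme}\label{lemma-basis}
The space $S_k(4N,\chi)$ has a basis of forms $\sum b(n)e(nz)$ with all $b(n)\in\setZ$.
\end{lemme}

\begin{proof}
Multiplication by $\theta$ identifies this space with the subspace of those $G\in S_{\ell+1}(4N,\chi\chi_{-4}^{\ell+1})$ for which $G^2\in\theta^2S_{2\ell+1}(4N,\chi_{-4})$. Spaces of integral weight and real character have integral bases. Hence this subspace is stable under ${\rm Aut}(\setC)$, and it also has an integral basis. Finally, $\theta$ is a unit of $\setZ[[e(z)]]$.
\end{proof}

\subsection{Coefficients modulo 2}

Let $H$ be a group and $A$ a commutative $\setF_2$-algebra, with or without unit. We call $\tau:H\to A$ a \emph{trace} if it is constant on conjugacy classes and
\begin{equation}\label{trace}
\tau(g)\tau(h)=\tau(gh)+\tau(gh^{-1})\qquad(g,h\in H).
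\end{equation}
For finite $H$, let $I(H)$ be the commutative $\setF_2$-algebra generated, with no unit adjoined, by symbols $\tau(h)$ subject to these relations. By \eqref{trace} the symbols span $I(H)$, so $\dim I(H)\le|H|$.

\begin{prop}\label{prop-frob}
Let $\sum b(n)e(nz)\in S_k(4N,\chi)$ and let $d$ be a product of primes dividing $2N$. Assume that $b(dn)$ is an integer for all $n\in\calN$, and is odd for at least one of them. Then there are a finite Galois extension $K/\setQ$ with group $H$, unramified at the primes not dividing $2N$, and a non-zero linear form $\Phi:I(H)\to\setF_2$ such that
$$b(dp_1\cdots p_s)=\Phi\big(\tau(\Frob_{p_1})\cdots\tau(\Frob_{p_s})\big)\:[2]$$
for all $s\ge1$ and all distinct primes $p_1,\dots,p_s$ not dividing $2N$.
\end{prop}

Nothing is assumed about $b(dn)$ when $n$ is a square. We remove the squares with an auxiliary prime, and then show that this prime does not ramify in $K$.

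\begin{proof}
\emph{Passing to integral weight.} For a prime $r\nmid2N$, put
$$g_r(z)=\sum_{\substack{(n,2N)=1\\ \jacob nr=-1}}b(dn)e(nz),\qquad G_r=g_r\theta.$$
The series $g_r$ is obtained from the given form by the operator $U(d)$ and by twists with real characters. So $G_r$ is a cusp form of weight $\ell+1$, with a real character $\chi_r'$ and a level having the same prime factors as $2Nr$. Its coefficients are integers and $G_r\equiv g_r$ modulo $2$.

Let $\setT_r$ be the ring generated by the $T_p$, $p\nmid2Nr$, on the space containing $G_r$. It is reduced and free of finite rank over $\setZ$, so $\setT_r\otimes\setZ_2$ embeds as a closed subring in a product of copies of $\overline\setQ_2$. To each factor, Deligne \cite{Del} attaches a two-dimensional representation of $\Gamma={\rm Gal}(\overline\setQ/\setQ)$, unramified outside $2Nr$, in which $\Frob_p$ has trace $T_p$ and determinant $\chi_r'(p)p^\ell$. By Chebotarev's theorem, the traces of these representations define a continuous map $\Gamma\to\setT_r\otimes\setZ_2$, and their common determinant takes values in $\setZ_2^\times$. Since
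$$\tr A\,\tr B=\tr(AB)+\det B\,\tr(AB^{-1})$$
for invertible $2\times2$ matrices, reduction modulo $2$ gives a continuous trace $\tau_r:\Gamma\to\setT_r/2\setT_r$. It is unramified outside $2Nr$ and $\tau_r(\Frob_p)=T_p$.

Let $\lambda_r(T)$ be the first coefficient of $TG_r$ modulo $2$, and put $\phi_r=\lambda_r\circ\tau_r$. For $n$ prime to $2Nr$ we have
\begin{equation}\label{lambdar}
\lambda_r(T_n)=b(dn)\:[2]\ \text{ if }\jacob nr=-1,\qquad\lambda_r(T_n)=0\ \text{ otherwise.}
\end{equation}

\emph{Removing the auxiliary prime.} Let $U_r\subset\Gamma$ be the set where the quadratic character $\Frob_p\mapsto\jacob pr$ equals $-1$. This character is ramified at $r$ and at no other prime. Hence any given non-empty open set meets $U_r$ for all large $r$, and the union of infinitely many $U_r$ is always dense. By \eqref{lambdar} and Chebotarev's theorem, $\phi_r=\phi_{r'}$ on $U_r\cap U_{r'}$.

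Fix $r_0$ and an element $\iota\in U_{r_0}$ of an inertia group at $r_0$. Define a locally constant function on $\Gamma$ by $\phi(\sigma)=\phi_{r_0}(\sigma\iota^j)$, where $j\in\{0,1\}$ is such that $\sigma\iota^j\in U_{r_0}$. If $r\ne r_0$ and $\sigma\in U_r$, then $\sigma\iota^j\in U_r\cap U_{r_0}$, so
$$\phi(\sigma)=\phi_r(\sigma\iota^j)=\phi_r(\sigma).$$
Thus $\phi=\phi_r$ on $U_r$ for every $r$. By density, $\phi$ is a class function. Similarly, using the $U_r$ with $r\ne r'$, it is invariant under translation by the inertia groups at any prime $r'\nmid2N$. Therefore $\phi$ factors through the group $H$ of a field $K$ as in the statement.

\emph{The linear form.} For $s\ge1$, put
$$\Phi(\sigma_1,\dots,\sigma_s)=\sum_{e_2,\dots,e_s=\pm1}\phi(\sigma_1\sigma_2^{e_2}\cdots\sigma_s^{e_s}).$$
If $\sigma_1\cdots\sigma_s\in U_r$, all the arguments of $\phi$ lie in $U_r$, and \eqref{trace} gives
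\begin{equation}\label{Phir}
\Phi(\sigma_1,\dots,\sigma_s)=\lambda_r\big(\tau_r(\sigma_1)\cdots\tau_r(\sigma_s)\big).
\end{equation}
By density, $\Phi$ is symmetric and is a class function of each variable. By its definition,
$$\Phi(\sigma,\sigma',\dots)=\Phi(\sigma\sigma',\dots)+\Phi(\sigma\sigma'^{-1},\dots).$$
So it defines a linear form on $I(H)$. The required congruence follows from \eqref{lambdar} and \eqref{Phir} on choosing $r$ with $\jacob{p_1\cdots p_s}{r}=-1$.

It remains to see that $\Phi\ne0$. Take $n\in\calN$ with $b(dn)$ odd and $r$ with $\jacob nr=-1$. Some prime $p$ divides $n$ to an odd power $j$, and $T_{p^j}$ is a multiple of $T_p$. By \eqref{trace}, $T_n$ is then a sum of values of $\tau_r$ modulo $2$. As $\lambda_r(T_n)=1$, the function $\phi_r$ is not zero. By Chebotarev's theorem and \eqref{lambdar}, $b(dp')$ is odd for some prime $p'\nmid 2N$, and $\Phi(\tau(\Frob_{p'}))=1$.
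\end{proof}

\section{Fourier coefficients in square classes}\label{Square}

\subsection{Traces in characteristic 2}

In this subsection, $H$ is a finite group, $E$ is an algebraically closed field of characteristic $2$ and $t:H\to E$ is a trace which is not identically zero.

If a trace takes an invertible value, then \eqref{trace} with $h=1$ shows that it vanishes at $1$. It is then a two-dimensional determinant in the sense of Chenevier \cite[\S1]{Che}, with trivial determinant character. We use two results of that paper. By \cite[Theorem A]{Che}, $t$ is the trace of a semisimple representation $\bar\rho:H\to\SL_2(E)$. By \cite[Theorem B]{Che}, if $\bar\rho$ is irreducible, then any trace $H\to E[X]/(X^2)$ lifting $t$ is the trace of a representation $\rho:H\to\SL_2(E[X]/(X^2))$ lifting $\bar\rho$.

Note that an element of finite order in $\SL_2(E)$ has square $1$ if its trace is zero. Otherwise it has distinct eigenvalues, and so its order is odd.

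\begin{lemme}\label{lemma-density}
The function $t$ is non-zero on at least two thirds of $H^2$.
\end{lemme}

\begin{proof}
The group $G=\bar\rho(H^2)$ is not trivial, because $t(h^2)=t(h)^2$. It is generated by elements of odd order, so it has no non-trivial quotient which is a $2$-group. A Sylow $2$-subgroup $P$ has exponent at most $2$ and is therefore abelian. By Burnside's normal complement theorem, $P$ is not its own normalizer, so $[N_G(P):P]\ge3$. Each element of trace zero lies in a conjugate of $P$. Hence there are at most $|P|\,[G:N_G(P)]\le|G|/3$ of them.
\end{proof}

\begin{lemme}\label{lemma-twist}
Let $\tau:H\to E[X]/(X^2)$ be a trace lifting $t$, such that $\tau(h)=0$ whenever $t(h)=0$. Then $\tau=t$ on $H^2$.
\end{lemme}

\begin{proof}
The group $1+XE$ has exponent $2$, so it is enough to find a homomorphism $\kappa:H\to1+XE$ with $\tau=\kappa t$. An element $h$ of odd order is a square $g^2$, and $\tau(g^2)=\tau(g)^2\in E$. So $\tau(h)=t(h)$ for such $h$.

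\emph{Reducible case.} Here $t=\psi+\psi^{-1}$ for a non-trivial character $\psi$ of odd order, and $\tau$ vanishes on $M=\ker\psi$. For $m\in M$, \eqref{trace} gives $\tau(gm^2)=\tau(g)$. After dividing by $M^2$, we may assume that $M$ is an elementary abelian $2$-group. Then $H=M\rtimes\langle x\rangle$ with $x$ of odd order and $t(x)\ne0$. For $m\in M$, both sequences $\tau(mx^j)$ and $t(x^j)$ satisfy $s_{j+1}=t(x)s_j+s_{j-1}$ and $s_0=0$. Hence
$$\tau(mx^j)=\kappa(m)t(x^j),\qquad\text{where }\kappa(m)=\tau(mx)/t(x)\in1+XE.$$
Applying \eqref{trace} to $mx$ and $m'x$ gives $\kappa(m)\kappa(m')=\kappa(m\,xm'x^{-1})$. The case $m=1$ shows that $\kappa$ is invariant under conjugation by $x$, and it follows that $\kappa$ is multiplicative. So $mx^j\mapsto\kappa(m)$ is the required homomorphism.

\emph{Irreducible case.} Write $\tau=\tr\rho$ and replace $H$ by $\rho(H)$. Let $M=\ker\bar\rho$, a normal $2$-subgroup consisting of matrices $1+XY$. An element $h$ of $2$-power order has $t(h)=0$, hence $\tau(h)=0$, hence $h^2=1$. So the Sylow $2$-subgroups of $H$ are elementary abelian, and each of them contains $M$. Consequently, if $1+XY\in M$, then $Y$ commutes with all the involutions of $\bar\rho(H)$.

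The group $\bar\rho(H)$ has even order, as it has an irreducible representation of degree $2$. Each of its involutions has a single eigenline, and by irreducibility these lines are not all equal. Thus $Y$ preserves two distinct lines and commutes with a non-diagonalizable matrix, so it is scalar. We conclude that $M\subset1+XE$ is central.

Let $P$ be a Sylow $2$-subgroup and let $\kappa$ be the transfer $H\to P$ followed by a projection $P\to M$. On the central subgroup $M$, the transfer raises to the odd power $[H:P]$, so $\kappa$ is the identity on $M$. If $t(h)\ne0$, then $\bar\rho(h)$ has odd order, so $h=mh_0$ with $m\in M$ and $h_0$ of odd order. Then $\tau(h)=m\,t(h_0)=\kappa(h)t(h)$. If $t(h)=0$, both sides vanish.
\end{proof}

\subsection{Products of traces}

Let $H$ be a finite group and $V$ a finite elementary abelian $2$-group, written multiplicatively. We say that $\Omega\subset H\times V$ is \emph{rich} if it has the following properties.
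\begin{enumerate}
\item[(R1)] For every $h\in H$, there is $v$ with $(h,v)\in\Omega$.
\item[(R2)] For every $v\in V$, every coset of $H^2$ contains an $h$ with $(h,v)\in\Omega$.
\item[(R3)] If $Y\subset H^2$ is stable under conjugation by $H$ and $|Y|\ge\frac23|H^2|$, then more than half of the $v\in V$ satisfy $(h,v)\in\Omega$ for some $h\in Y$.
\end{enumerate}
A \emph{word} of length $s\ge1$ and value $v$ is an element $\tau(h_1)\cdots\tau(h_s)$ of $I(H)$, where $(h_i,v_i)\in\Omega$ and $v_1\cdots v_s=v$.

\begin{prop}\label{prop-span}
If $\Omega$ is rich, then for every $v\in V$ the words of value $v$ and length at most $R=6|H|+2$ span $I(H)$.
\end{prop}

\begin{proof}
As a finite commutative algebra, $I=I(H)$ is a product $I_0\times\prod_jA_j$, where $I_0$ is nilpotent and each $A_j$ is local with unit. In particular $I/I^2=I_0/I_0^2$. We begin with two observations.

First, $\tau(gh^2)+\tau(g)=\tau(gh)\tau(h)$, so $\tau$ is constant modulo $I^2$ on each coset of $H^2$. By (R2), the words of length $1$ and of any given value span $I/I^2$.

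Second, let $t_j$ be the image of $\tau$ in the residue field of $A_j$. Let $V_j$ be the set of $v$ such that $(h,v)\in\Omega$ for some $h\in H^2$ with $t_j(h)\ne0$. Lemma \ref{lemma-density} and (R3) give $|V_j|>|V|/2$, so $V_jV_j=V$. Hence for every $v$ there is a word $u_{j,v}$ of length $2$ and value $v$ whose image in $A_j$ is invertible.

Let $B$ be the subalgebra generated by the words of value $1$ and length at most $6$. We claim that $B=I$. By (R1), $B$ contains every $\tau(h)^2$. Squaring is additive, so $B$ contains all squares. In particular it contains the idempotents of $I$ and the coefficient field $E_j$ of each $A_j$. It follows that $B=(B\cap I_0)\times\prod_j(B\cap A_j)$. The first factor maps onto $I_0/I_0^2$, so it equals $I_0$.

Suppose that $B\cap A_j\ne A_j$ for some $j$, and let $\mathfrak m$ be the maximal ideal of $A_j$. Then $(B\cap\mathfrak m)+\mathfrak m^2\ne\mathfrak m$. Any $E_j$-hyperplane of $\mathfrak m$ containing the left-hand side is an ideal of $A_j$. Dividing by it, we get a surjection
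$$\pi:I\to E_j[X]/(X^2)\qquad\text{with}\qquad\pi(B)\subset E_j.$$
Define $\delta:V\to E_j$ by $\pi(u_{j,v})\in E_j^\times(1+\delta(v)X)$. Since $u_{j,v}u_{j,v'}u_{j,vv'}\in B$, the map $\delta$ is a homomorphism. If $(h,v)\in\Omega$, then $\tau(h)u_{j,v}\in B$, so
\begin{equation}\label{graded}
\pi(\tau(h))=t_j(h)(1+\delta(v)X).
\end{equation}
By (R1), the trace $\pi\circ\tau$ vanishes wherever $t_j$ does. Lemma \ref{lemma-twist} and \eqref{graded} now show that $\delta$ vanishes on $V_j$, hence on $V$. But then $\pi(\tau(h))\in E_j$ for all $h$, which contradicts the surjectivity of $\pi$. The claim is proved.

As $\dim I\le|H|$, the algebra $B=I$ is spanned by products of at most $|H|$ of its generators. So the span of the words of value $v$ and length at most $R$ contains the ideal generated by those of length at most $2$. By our two observations, this ideal maps onto $I_0/I_0^2$ and contains every $A_j$. It is therefore $I$.
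\end{proof}

\subsection{Small primes}

Fix a Galois extension $K/\setQ$ with finite group $H$, unramified at the primes not dividing $2N$. For $q$ prime to $2N$, put $V=\{\pm1\}^{\omega(q)}$, and for $n$ prime to $q$ let $v(n)\in V$ be the vector of the symbols $\jacob np$, $p\mid q$. The following lemma is the only place where Theorem \ref{theo-QRH} is used.

\begin{lemme}\label{lemma-rich}
Let $z=\calL^{C_0}$. Let $\Omega$ be the set of pairs $(h,v)$ for which at least $R=6|H|+2$ primes $p\le z$, $p\nmid2Nq$, have $\Frob_p$ conjugate to $h$ and $v(p)=v$. If $C_0$ is large enough in terms of $K$ and $N$, then $\Omega$ is rich.
\end{lemme}

\begin{proof}
Give the weight $\log p$ to each prime $p\le z$ not dividing $2Nq$. Below, $o(1)$ tends to $0$ as $C_0\to\infty$, uniformly in $q$. Recall that $|V|$ and $\log q$ are at most $\calL$. By Chebotarev's theorem for the fixed field $K$, a conjugacy class $\mathcal C$ of $H$ receives the weight $(1+o(1))z|\mathcal C|/|H|$.

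Theorem \ref{theo-QRH} and the explicit formula \cite[Chapters 19 and 20]{Dav} give
$$\sum_{p\le z}\psi(p)\log p\ll z^{7/8}\log^2(qz)$$
for every non-principal character $\psi$ modulo $8Nq$. The characters of $H/H^2$ are Dirichlet characters modulo $8N$, those of $V$ are Dirichlet characters modulo $q$, and these moduli are coprime. By orthogonality, each element of $H/H^2\times V$ receives the weight
$$(1+o(1))\frac{z}{[H:H^2]\,|V|}.$$

The primes whose pair is not in $\Omega$ have total weight at most $R|H||V|\log z=o(z/|V|)$. So both estimates remain true when they are discarded, and (R1) and (R2) follow. For $Y$ as in (R3), the remaining primes with Frobenius in $Y$ have weight at least $(2/3+o(1))z/[H:H^2]$. They must therefore take at least $(2/3+o(1))|V|$ values $v(p)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-square}}

Take $d$ and $n_0$ from \eqref{n0}. Choose a basis as in Lemma \ref{lemma-basis}, with $\nu$ elements, and let $\mathbf b(n)\in\setZ^\nu$ be the vector of their $n$-th coefficients. Then $\mathbf b(n)\ll n^{k/2}$, and $a(n)n^{(k-1)/2}$ is the value at $\mathbf b(n)$ of a fixed linear form. Let $\Lambda\ne0$ be the subgroup of $\setZ^\nu$ generated by the $\mathbf b(dn)$ with $n\in\calN$.

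Consider one of the finitely many non-zero homomorphisms $\lambda:\Lambda\to\setF_2$. Lift it to a map $\Lambda\to\setZ$ and extend the lift to $\setQ^\nu$. This gives a form $\sum b(n)e(nz)$ which satisfies the hypotheses of Proposition \ref{prop-frob}, with $b(dn)=\lambda(\mathbf b(dn))\:[2]$ for $n\in\calN$. We obtain $K$, $H$ and $\Phi\ne0$, none of which depends on $q$.

Let $v\in V$ be the prescribed vector of signs. By Lemma \ref{lemma-rich} and Proposition \ref{prop-span}, $\Phi$ is non-zero on some word of value $v$ and length $s\le R$. Each pair in $\Omega$ comes from at least $R$ primes, so this word is realized by distinct primes $p_1,\dots,p_s\le z$. Their product $t_\lambda$ is squarefree and prime to $2Nq$, and
$$t_\lambda\le\calL^{O(1)},\qquad v(t_\lambda)=v,\qquad\lambda(\mathbf b(dt_\lambda))\ne0.$$

As $\lambda$ varies, the vectors $\mathbf b(dt_\lambda)$ thus span $\Lambda/2\Lambda$, and so they contain a basis of $\Lambda\otimes\setQ$. Their entries are integers of size $\calL^{O(1)}$. By Cramer's rule, $\mathbf b(dn_0)$ is a linear combination of them with coefficients at most $\calL^{O(1)}$ in absolute value. Hence
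$$0<|a(dn_0)|\le\calL^{O(1)}\max_\lambda|a(dt_\lambda)|,$$
which proves the theorem.\qed

\begin{proof}[Proof of Corollary \ref{cor-twist}]
Let $f$ be the newform in the plus space of level $4N$ which corresponds to $F$ \cite{Koh}. It is generic, since its Hecke eigenvalues are those of a cusp form. Apply Theorem \ref{theo-square} with the signs $v_p\jacob{(-1)^\ell d}{p}$, and write $(-1)^\ell dt=Du^2$ with $D$ a fundamental discriminant. Then $\jacob Dp=v_p$ for $p\mid q$. By the Hecke relations, $a(dt)$ is a multiple of $a(|D|)$, so $a(|D|)\ne0$. Waldspurger's theorem \cite{Wald} (see \cite{BM} for an explicit formula) gives $L(1/2,F\times\chi_D)\ne0$.
\end{proof}

\section{Proof of Theorem \ref{theo-main}}\label{Proof}

\subsection{The summation formula}

Let $u/c$ be a reduced fraction with $c\ge1$. In the two cases below, \eqref{modularity} for $f$, respectively for $f_0$, gives
$$f\left(\frac uc+z\right)=\gamma(u/c)\left(\frac{Qz}{i}\right)^{-k}f^*\left(\frac{u^*}{c}-\frac{1}{Q^2z}\right),\qquad|\gamma(u/c)|=1.$$
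\begin{enumerate}
\item[(i)] If $4N\mid c$, then $f^*=f$, $Q=c$ and $u^*=-\bar u$, where $\bar u>0$ is an inverse of $u$ modulo $c$. Moreover
$$\gamma(u/c)=e(k/4)\chi(\bar u)\jacob{c}{\bar u}\epsilon_{\bar u}^{-2k}.$$
\item[(ii)] If $(c,2N)=1$, then $f^*=f_0$, $Q=2c\sqrt N$ and $u^*=-\overline{4Nu}$.
\end{enumerate}
Such a relation is equivalent to a Vorono\u\i\ formula with kernel $\frac{2\pi}{Q}J_{k-1}(4\pi\sqrt{mn}/Q)$, see \cite{CN} or \cite{DI}. We state it in the variable $\sqrt n$, writing $a^*(m)$ for the normalized coefficients of $f^*$.

\begin{prop}\label{prop-voronoi}
Let $\varphi$ be smooth and compactly supported in $(0,+\infty)$. In cases {\rm(i)} and {\rm(ii)},
$$\sum_{n\ge1}\frac{a(n)}{n^{1/4}}e\left(\frac{nu}{c}\right)\varphi(\sqrt n)
=\gamma(u/c)\sqrt{\frac8Q}\sum_{m\ge1}\frac{a^*(m)}{m^{1/4}}e\left(\frac{mu^*}{c}\right)\calI\left(\frac{2\sqrt m}{Q}\right),$$
where
$$\calI(\xi)=\int_0^\infty\varphi(s)\,\pi\sqrt{\xi s}\,J_{k-1}(2\pi\xi s)\,ds.$$
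\end{prop}

\subsection{Preliminary lemmas}

Let $w(s)=\exp(-1/(s(1-s)))$ for $0<s<1$, and $w(s)=0$ elsewhere. For $y\ge\Delta>0$ and $\eta\ge0$, we shall take
\begin{equation}\label{test}
\varphi(s)=w\left(\frac{s-y}{\Delta}\right)e(-\eta s).
\end{equation}

\begin{lemme}\label{lemma-integral}
There is $c_1=c_1(\ell)>0$ such that, for $\varphi$ as in \eqref{test} and $\xi\Delta\ge1$,
$$\calI(\xi)\ll\Delta\exp\big(-c_1\sqrt{\Delta|\xi-\eta|}\big).$$
If $\eta\Delta\ge1$, then $|\calI(\eta)|=\frac12\|w\|_1\Delta+O(1/\eta)$.
\end{lemme}

\begin{proof}
The order $k-1$ is half an odd integer, so
$$\pi\sqrt s\,J_{k-1}(2\pi s)=e(s)P(1/s)+e(-s)\overline P(1/s)$$
for a polynomial $P$ with $|P(0)|=1/2$. Substitute $s=y+\Delta x$. Then $\calI(\xi)$ is a combination, with bounded coefficients, of the integrals
$$\Delta(\xi\Delta)^{-j}\int_0^1\frac{w(x)}{(x+y/\Delta)^j}\,e\big((\pm\xi-\eta)\Delta x\big)\,dx,\qquad0\le j\le\deg P.$$
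Since $y/\Delta\ge1$, the $n$-th derivative of the amplitude is $O(C^nn!^2)$ for a fixed $C$. Integrating by parts, with $n$ a small multiple of $(\Delta|\xi-\eta|)^{1/2}$, gives the first bound. When $\xi=\eta$, the term with $j=0$ and the sign $+$ is the main term, and the others are $O(1/\eta)$.
\end{proof}

A non-zero Sali\'e sum can still be very small. We avoid this by varying a power of $2$ in an auxiliary modulus.

\begin{lemme}\label{lemma-salie}
Let $q$ and $a$ be as in Theorem \ref{theo-main}, and let $m$ be prime to $q$, with $am$ a square modulo $q$. For $c=4N2^j$, put
$$\calS(c)={\sum_{u\:[q]}}^{\times}e\left(-\frac{au}{q}\right)\gamma\left(\frac{U}{qc}\right)e\left(-\frac{m\overline U}{qc}\right),\qquad U=uc+q.$$
For every integer $J\ge1$, there is $1\le j\le J$ with $|\calS(4N2^j)|\ge q^{1/2-1/J}$.
\end{lemme}

\begin{proof}
The class of $\overline U$ modulo $c$ does not depend on $u$, and $\overline U=\overline{uc}\:[q]$. By (i) and quadratic reciprocity, $\gamma(U/qc)$ equals $\jacob uq$ times a constant of modulus $1$. The Chinese remainder theorem and the evaluation of Sali\'e sums \cite[Lemma 12.4]{IK} then give
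$$|\calS(c)|=\left|{\sum_{u\:[q]}}^\times\jacob uq e\left(-\frac{au+m\bar c^{\,2}\bar u}{q}\right)\right|
=\sqrt q\,\Bigg|\sum_{x^2=am\:[q]}e\left(\frac{2\bar cx}{q}\right)\Bigg|.$$
The last sum factors over the prime powers $\varpi$ exactly dividing $q$. If $(\varpi,a)>1$, then $\varpi$ is prime and the factor is $1$. Otherwise the factor is $2\cos\alpha_j$, where $\alpha_j=2\pi\bar2^{\,j}b/\varpi$ and $b$ is a unit modulo $\varpi$ which does not depend on $j$. As $2\alpha_j=\alpha_{j-1}$ modulo $2\pi$, and $\varpi$ is odd,
$$\prod_{j=1}^J|2\cos\alpha_j|=\frac{|\sin\alpha_0|}{|\sin\alpha_J|}\ge\sin\frac\pi\varpi\ge\frac1\varpi.$$
Hence $\prod_{j\le J}|\calS(4N2^j)|\ge q^{J/2-1}$.
\end{proof}

\subsection{Detection of both signs}

Put $Z=\calL^{C_1}$ and $\Delta=qZ^3$, where $C_1$ is large in terms of $f$. The implied constants below do not depend on $C_1$. By Theorem \ref{theo-square}, there is an integer $m_0=dt$, prime to $q$, such that
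$$m_0\le Z,\qquad|a(m_0)|\ge Z^{-1},$$
and $\jacob{am_0}{p}=1$ for all $p\mid q$ with $p\nmid a$. Since $q$ is odd, $am_0$ is a square modulo $q$. Let $J$ be the largest integer with $4N2^J\le Z$, so that $J\ge\max(1,\log\log9q)$. Lemma \ref{lemma-salie} with $m=m_0$ provides $c=4N2^j\le Z$ such that $|\calS(c)|\ge q^{1/2-1/J}$.

Given $y\ge\Delta$, put $\eta=2\sqrt{m_0}/(qc)$ and
$$A(n)=\frac{a(n)}{n^{1/4}}\,w\left(\frac{\sqrt n-y}{\Delta}\right).$$
We compare the two sums
$$\Sigma_0=\sum_{n=a\:[q]}A(n),\qquad\Sigma_1=\sum_{n=a\:[q]}A(n)\,e\left(\frac nc-\eta\sqrt n\right).$$
In both of them, we detect the congruence by
\begin{equation}\label{detect}
\frac1q\sum_{r\mid q}\ {\sum_{u\:[r]}}^\times e\left(\frac{(n-a)u}{r}\right),
\end{equation}
which is an average of $q$ terms.

\emph{The sum $\Sigma_0$.} Apply case (ii) of Proposition \ref{prop-voronoi} to each $u/r$, with $0$ in place of $\eta$ in \eqref{test}. The frequencies $\xi=\sqrt m/(r\sqrt N)$ satisfy $\xi\Delta\ge Z\sqrt m$. By Lemma \ref{lemma-integral}, we have $\Sigma_0\ll\mathcal E$, where
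$$\mathcal E=\Delta\sum_{m\ge1}m^{1/4}\exp\big(-c_1(Z\sqrt m/3)^{1/2}\big)\ll qZ^3\exp\big(-c_1\sqrt Z/2\big).$$
Since $\sqrt Z\ge2^{C_1/2-1}\log9q$, the product $q\mathcal E$ tends to $0$ as $C_1\to\infty$, uniformly in $q$. In particular,
\begin{equation}\label{sigma0}
|\Sigma_0|\le q^{-1}\le q^{-1/J}.
\end{equation}

\emph{The sum $\Sigma_1$.} Now \eqref{detect} leads to the reduced fractions $(uc+r)/(rc)$, which fall under case (i). The frequencies are
$$\xi=\frac{2\sqrt m}{rc}=\frac{2\sqrt{m'}}{qc},\qquad m'=m(q/r)^2,$$
and they satisfy $\xi\Delta\ge Z^2$. As $m_0$ is prime to $q$, we have $m'=m_0$ only when $r=q$ and $m=m_0$. In all other cases $|\sqrt{m'}-\sqrt{m_0}|\ge\sqrt{m'}/(6m_0)$, as one sees by treating $m'\le4m_0$ and $m'>4m_0$ separately. This gives $\Delta|\xi-\eta|\ge Z\sqrt m/3$, so these terms contribute $O(\mathcal E)$.

The terms with $r=q$ and $m=m_0$ add up to
$$\frac1q\sqrt{\frac{8}{qc}}\;\frac{a(m_0)}{m_0^{1/4}}\;\calS(c)\,\calI(\eta).$$
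Lemma \ref{lemma-integral} gives $|\calI(\eta)|\gg\Delta=qZ^3$, so the modulus of this expression is $\gg Z^{5/4}q^{-1/J}$. For $C_1$ large enough, we obtain
\begin{equation}\label{sigma1}
\sum_{n=a\:[q]}|A(n)|\ge|\Sigma_1|\ge3q^{-1/J}.
\end{equation}

The numbers $A(n)$ are real, so \eqref{sigma0} and \eqref{sigma1} yield
$$\sum_{n=a\:[q]}\max(\pm A(n),0)=\frac12\bigg(\sum_{n=a\:[q]}|A(n)|\pm\Sigma_0\bigg)\ge q^{-1/J}.$$
Since $0\le w\le1$ and $w$ vanishes outside $(0,1)$, this proves \eqref{mass} with $C=3C_1$. The last assertion of Theorem \ref{theo-main} is the case $y=\Delta$.\qed

\begin{proof}[Proof of Corollary \ref{cor-count}]
Uniformly for $q\le x^{1/2-\epsilon}$, we have $\Delta=qx^{o(1)}$, and the right-hand side of \eqref{mass} is $x^{-o(1)}$. The interval $[\sqrt x/2,\sqrt x]$ contains $x^{1/2-o(1)}/q$ disjoint intervals $(y,y+\Delta)$, all with $y\ge\Delta$. Each of them gives a sign change.

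For one such interval, the sum \eqref{mass} has at most $x^{1/2+o(1)}$ terms. Those with $\pm a(n)\le n^{-1/4-\epsilon}$ contribute at most $x^{-\epsilon+o(1)}$, so the others contribute at least $x^{-o(1)}$. In particular there is at least one of them. If $a(n)\ll n^{\vartheta+o(1)}$, there are at least $x^{1/4-\vartheta-o(1)}$. Summing over the intervals gives both bounds.
\end{proof}

\end{document}
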